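# An elementary proof of the symplectic Hermitian Fischer decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eelbode and Muarem decomposed the harmonic polynomials with values in symplectic spinors into Hermitian symplectic monogenics. Their proof uses the Pieri rule, the branching of the metaplectic representation and a transvector algebra. We give a short proof that uses none of these. Modulo $|z|^2$, the embedding factors become a derivation and a multiplication operator. The monogenics are determined by one sum-of-squares identity and Gaussian elimination. The proof also shows exactly when the embedding factors are injective, and it extends to complex dimension two.

## 1. The theorem

Let $z_j=x_j+\mathrm i y_j$ be the coordinates on $\mathbb R^{2n}=\mathbb C^n$, with Laplacian $\Delta$ and Euler operator $\mathbb E$. Let $\mathcal H_{a,b}$ be the space of harmonic polynomials of bidegree $(a,b)$ in $(z,\bar z)$.

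Symplectic spinors are Schwartz functions of $q\in\mathbb R^n$. Put $L_j=q_j+\partial_{q_j}$ and $R_j=q_j-\partial_{q_j}$. Let $\mathbb S^\infty_{(r)}$ be the span of the Hermite functions $R^\alpha e^{-|q|^2/2}$ with $|\alpha|=r$. The two symplectic Dirac operators are $D_s=D_z+D_z^\dagger$ and $D_t=-\mathrm i(D_z-D_z^\dagger)$, where

$$D_z=-\sum_j L_j\partial_{z_j},\qquad D_z^\dagger=\sum_j R_j\partial_{\bar z_j}.$$

The space $\mathcal M_{a,b}^{(r)}$ of *$h$-monogenics* consists of the $\mathbb S^\infty_{(r)}$-valued polynomials of bidegree $(a,b)$ killed by both operators. Spaces with a negative index are zero.

The *embedding factors* of Eelbode and Muarem [EM] are $\mathcal I_{k,\ell}=\mathbb X_z^k(\mathbb X_z^\dagger)^\ell$, where

$$\mathbb X_z=\frac{\mathrm i}{2}\Big((\mathbb E+n-2)\sum_j\bar z_jL_j+|z|^2D_z\Big),\qquad
\mathbb X_z^\dagger=\frac{\mathrm i}{2}\Big((\mathbb E+n-2)\sum_j z_jR_j-|z|^2D_z^\dagger\Big).$$

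The complexification of $\mathfrak u(n)$ acts, as in [EM], by the operators

$$G_{jk}=z_j\partial_{z_k}-\bar z_k\partial_{\bar z_j}-\tfrac12R_kL_j-\tfrac12\delta_{jk}.$$

Weights are the joint eigenvalues of the $G_{jj}$, and the positive root vectors are the $G_{jk}$ with $j<k$.

**Theorem.** *Let $n\ge3$ and $a,b,r\ge0$.*

**(A)** *If $b>r$, then $\mathcal M_{a,b}^{(r)}=0$. If $b\le r$, then $\mathcal M_{a,b}^{(r)}$ is an irreducible $\mathfrak u(n)$-module of highest weight*

$$(a,0,\dots,0,-b,-r)-(\tfrac12,\dots,\tfrac12).$$

**(B)** *Let $b\le r$ and $k,\ell\ge0$. The restriction of $\mathcal I_{k,\ell}$ to $\mathcal M_{a,b}^{(r)}$ is injective if $k\le r-b$, and zero otherwise.*

**(C)** *There is a decomposition into pairwise inequivalent irreducible $\mathfrak u(n)$-modules*

$$\mathcal H_{a,b}\otimes\mathbb S^\infty_{(r)}=\bigoplus_{\substack{0\le i\le b,\ 0\le j\le a\\ i+j\le r}}\mathcal I_{b-i,j}\,\mathcal M_{a-j,\,i}^{(b+r-i-j)} .$$

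### Previous results

Part (C) is the main theorem of [EM, Theorem 6.15], and part (A) for $b\le r$ is [EM, Lemma 6.14]. The theorem is the symplectic analogue of a decomposition in Hermitian Clifford analysis [BDES]. It is also the Hermitian counterpart of the decomposition for $D_s$ alone [DSS].

The proof in [EM] is the only proof of (C) that I know. It first lists the constituents of the tensor product, using the irreducibility of $\mathcal H_{a,b}$, the branching of the metaplectic representation and the Pieri rule. It then studies the $\mathcal I_{k,\ell}$ through the extremal projector and the transvector algebra of $\mathfrak{sl}(2)\subset\mathfrak{su}(1,2)$. Finally, it identifies the monogenics by excluding all the other constituents. The argument needs the injectivity in (B), which is not checked explicitly there.

Part (A) can also be read off from the Kashiwara–Vergne decomposition of pluriharmonic polynomials [KV], that is, from Howe duality [H] for the pair $(\mathrm U(n),\mathrm U(1,2))$. That route replaces the work by a much more general theorem.

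### What is new

The contribution is the proof, together with the sharp statement (B) and the case $n=2$ (Section 4). The proof uses none of the results just listed, and no character or dimension formula. It rests on two short lemmas.

- Lemma 1, a congruence modulo $|z|^2$, replaces the transvector algebra. It reduces spanning to a simple induction, and injectivity to evaluating a polynomial at one point.
- Lemma 2 finds all highest weight vectors among the monogenics directly, by the sum-of-squares identity (4). The list of constituents then comes out of the proof, so the Pieri rule is not needed.

From representation theory we use only Schur's lemma and the following textbook fact [GW]. A finite-dimensional unitary $\mathfrak u(n)$-module is a direct sum of irreducibles, and in each irreducible the vectors killed by all positive root vectors form a line. The weight of that line is the highest weight.

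Several ingredients are known. The polynomial model of the spinors is Bargmann's [Ba]; see [CGLR] for its use with symplectic Dirac operators. The inner product and the adjointness argument go back to Fischer [F]. The elimination in Lemma 2 is the usual dense-orbit argument of invariant theory [GW], and the vector $v$ in that lemma appears in [EM].

## 2. Polynomial notation

Write $w_j=\bar z_j$, and identify $2^{-|\alpha|/2}R^\alpha e^{-|q|^2/2}$ with the monomial $u^\alpha$ in new variables $u_1,\dots,u_n$. Since $[L_j,R_k]=2\delta_{jk}$ and $L_je^{-|q|^2/2}=0$, this turns $R_j$ into $\sqrt2\,u_j$ and $L_j$ into $\sqrt2\,\partial_{u_j}$. We therefore work in

$$P=\mathbb C[z,w,u]=\bigoplus P_{a,b}^r ,$$

where $a,b,r$ are the degrees in $z,w,u$.

Give $P$ the Fischer inner product: monomials are orthogonal, and $\|z^\alpha w^\beta u^\gamma\|^2=\alpha!\,\beta!\,\gamma!$. Multiplication by a variable is then adjoint to differentiation in that variable. So each operator in the first row below is adjoint to the one beneath it:

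$$\begin{aligned}
A&=\sum_j\partial_{z_j}\partial_{u_j}, &\qquad E&=\sum_j u_j\partial_{w_j}, &\qquad B&=\sum_j\partial_{z_j}\partial_{w_j},\\
s&=\sum_j z_ju_j, & F&=\sum_j w_j\partial_{u_j}, & \rho&=\sum_j z_jw_j .
\end{aligned}$$

The product rule gives

$$[A,E]=B,\quad [F,s]=\rho,\quad [B,F]=A,\quad [B,s]=E,\quad [B,\rho]=\mathbb E+n. \tag{1}$$

Moreover, $B$ commutes with $A$ and $E$, and $\rho$ commutes with $s$ and $F$.

In this notation $D_z=-\sqrt2A$, $D_z^\dagger=\sqrt2E$ and $\Delta=4B$. The two spaces in the theorem are

$$\mathcal H_{a,b}\otimes\mathbb S^\infty_{(r)}=H_{a,b}^r:=P_{a,b}^r\cap\ker B,\qquad
\mathcal M_{a,b}^{(r)}=M_{a,b}^r:=P_{a,b}^r\cap\ker A\cap\ker E ,$$

and $M_{a,b}^r\subseteq H_{a,b}^r$ by (1). Up to the factor $\mathrm i/\sqrt2$, the operators $\mathbb X_z$ and $\mathbb X_z^\dagger$ are

$$X=(\mathbb E+n-2)F-\rho A,\qquad Y=(\mathbb E+n-2)s-\rho E ,$$

so we may replace $\mathcal I_{k,\ell}$ by $X^kY^\ell$. Finally,

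$$G_{jk}=z_j\partial_{z_k}-w_k\partial_{w_j}-u_k\partial_{u_j}-\tfrac12\delta_{jk}.$$

The action is unitary, since $G_{jk}^*=G_{kj}$. The $G_{jk}$ preserve degrees and commute with $s$ and $F$. Taking adjoints and commutators, we see that they commute with all six operators above, and hence with $X$ and $Y$.

## 3. The proof

Write $f\equiv g$ if $\rho$ divides $f-g$. The operators $s$ and $F$ respect this congruence, and they commute modulo $\rho$ because $[F,s]=\rho$. Also, $\ker B$ is orthogonal to $\rho P$, so

$$Bf=Bg=0\ \text{ and }\ f\equiv g\quad\Longrightarrow\quad f=g. \tag{2}$$

**Lemma 1.** *If $f\in H_{a,b}^r$, then $X^kY^\ell f\in H_{a+\ell,\,b+k}^{r-k+\ell}$ and*

$$X^kY^\ell f\equiv c\,s^\ell F^kf, \tag{3}$$

*where $c>0$ depends only on $a+b+n$ and $k+\ell$.*

*Proof.* Put $h=a+b+n-1>0$. Then

$$Xf=hFf-\rho Af,\qquad Yf=hsf-\rho Ef .$$

The polynomials $Af$ and $Ef$ are harmonic and have degree $a+b-1$ in $(z,w)$. So (1) gives

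$$BXf=hAf-hAf=0,\qquad BYf=hEf-hEf=0.$$

Clearly $Xf\equiv hFf$ and $Yf\equiv hsf$. Iterating gives the lemma, with $c=h(h+1)\cdots(h+k+\ell-1)$. ∎

Call a polynomial *primitive* if it is killed by all $G_{jk}$ with $j<k$. Put

$$d=w_{n-1}u_n-w_nu_{n-1}.$$

**Lemma 2.** *If $b\le r$, the primitive elements of $M_{a,b}^r$ are the scalar multiples of*

$$v=z_1^a\,d^{\,b}\,u_n^{r-b}.$$

*If $b>r$, the only primitive element is $0$.*

*Proof.* Let $f\in M_{a,b}^r$ be primitive. For $k\ge2$, the equation $G_{1k}f=0$ reads

$$z_1\partial_{z_k}f=w_k\partial_{w_1}f+u_k\partial_{u_1}f .$$

Take the inner product with the left side, sum over $k\ge2$, and use $Bf=Af=0$:

$$\begin{aligned}
\sum_{k\ge2}\|z_1\partial_{z_k}f\|^2
&=\sum_{k\ge2}\langle z_1\partial_{z_k}\partial_{w_k}f,\ \partial_{w_1}f\rangle+\sum_{k\ge2}\langle z_1\partial_{z_k}\partial_{u_k}f,\ \partial_{u_1}f\rangle\\
&=-\langle z_1\partial_{z_1}\partial_{w_1}f,\ \partial_{w_1}f\rangle-\langle z_1\partial_{z_1}\partial_{u_1}f,\ \partial_{u_1}f\rangle\\
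&=-\|\partial_{z_1}\partial_{w_1}f\|^2-\|\partial_{z_1}\partial_{u_1}f\|^2 .
\end{aligned}\tag{4}$$

Both sides must vanish. Hence $\partial_{z_k}f=0$ for $k\ge2$, that is, $f=z_1^a\,g(w,u)$.

Regard $g$ as a function of the $2\times n$ matrix with rows $w$ and $u$. The equation $Eg=0$ says that $g$ is unchanged when a multiple of row $u$ is added to row $w$. The equations $G_{jk}g=0$ for $j<k$ say that $g$ is unchanged when a multiple of a column is added to an earlier column. These operations also preserve $u_n$ and $d$.

Suppose $u_nd\ne0$. Clear $u_1,\dots,u_{n-1}$ using column $n$, and then clear $w_n$ using row $u$. The entry $w_{n-1}$ is now $d/u_n\neq0$, so we can clear $w_1,\dots,w_{n-2}$ using column $n-1$. With $e_1,\dots,e_n$ the standard basis, homogeneity gives

$$g(w,u)=g\Big(\frac d{u_n}e_{n-1},\ u_ne_n\Big)=g(e_{n-1},e_n)\;d^{\,b}u_n^{r-b}.$$

This holds on a dense set, so it is an identity of rational functions. If $b\le r$, it says that $f$ is a multiple of $v$. If $b>r$, then $d^{\,b}u_n^{r-b}$ is not a polynomial, so $f=0$.

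Conversely, let $b\le r$. The derivations $E$ and $G_{jk}$ ($j<k$) kill $z_1$, $d$ and $u_n$, so they kill $v$. Finally $Av=\partial_{z_1}\partial_{u_1}v=0$, because $v$ does not involve $u_1$ when $n\ge3$. ∎

**Proof of (A).** The number of irreducible summands of $M_{a,b}^r$ is the dimension of its space of primitive elements. By Lemma 2, this is $0$ if $b>r$ and $1$ if $b\le r$. In the second case the highest weight is the weight of $v$, which is the one stated. ∎

**Proof of (B).** The map $X^kY^\ell$ commutes with $\mathfrak u(n)$. By (A) it is either injective or zero on $M_{a,b}^r$, so it suffices to test it on $v$.

The derivation $F$ kills $z_1$, $d$ and $w_n$, and it sends $u_n$ to $w_n$. With $m=r-b$, formula (3) gives

$$X^kY^\ell v\equiv c\;m(m-1)\cdots(m-k+1)\;s^\ell z_1^a\,d^{\,b}\,w_n^k\,u_n^{m-k}\qquad\text{if }k\le m .$$

At the point $z=e_1$, $w=e_n$, $u=(1,\dots,1)$, we have $\rho=0$, $d=-1$ and $s=z_1=w_n=u_n=1$. Hence $X^kY^\ell v\ne0$ for $k\le m$. If $k>m$, then $F^kv=0$, so $X^kY^\ell v=0$ by Lemma 1 and (2). ∎

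**Proof of (C).** The adjoints of $A$ and $E$ are $s$ and $F$, so

$$P_{a,b}^r=M_{a,b}^r\oplus\big(sP_{a-1,b}^{r-1}+FP_{a,b-1}^{r+1}\big).$$

Since $s$ and $F$ commute modulo $\rho$, induction on $a+b$ gives

$$P_{a,b}^r\subseteq\rho P+\sum_{k=0}^b\sum_{\ell=0}^a s^\ell F^kM_{a-\ell,\,b-k}^{r+k-\ell}.$$

By Lemma 1 we may replace $s^\ell F^k$ by $X^kY^\ell$ here, and the double sum then lies in $H_{a,b}^r$. Apply (2), and put $i=b-k$ and $j=\ell$:

$$H_{a,b}^r=\sum_{i=0}^b\sum_{j=0}^aX^{b-i}Y^jM_{a-j,\,i}^{b+r-i-j}.$$

By (A) and (B), the term $(i,j)$ is nonzero exactly when $b-i\le(b+r-i-j)-i$, that is, when $i+j\le r$. In that case it is irreducible of highest weight

$$(a-j,\,0,\dots,0,\,-i,\ i+j-b-r)-(\tfrac12,\dots,\tfrac12).$$

This weight determines $(i,j)$. The nonzero terms are therefore pairwise inequivalent irreducible modules, so their sum is direct. ∎

## 4. Complements

**Other statements in [EM].** The last list of weights is the abstract tensor product decomposition [EM, Theorem 6.1]. Lemma 1 and (2) show that $XY=YX$ on harmonic polynomials, which is [EM, Lemma 6.10(ii)]. The summands in (C) are also mutually orthogonal, by Schur's lemma.

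**The case $n=2$.** We used $n\ge3$ only twice: to get $Av=0$, and to recover $(i,j)$ from a highest weight. For $n=2$ and $b\le r$, we have $Av=0$ if $ab=0$, and otherwise

$$Av=-ab\,z_1^{a-1}w_2\,d^{\,b-1}u_2^{r-b}\ne0 .$$

So $M_{a,b}^r\ne0$ exactly when $b\le r$ and $ab=0$. It is then irreducible of highest weight $(a-b-\frac12,\,-r-\frac12)$, and (B) holds with the same proof.

In (C), the nonzero terms are now those with $i+j\le r$ and either $i=0$ or $j=a$. Such a pair $(i,j)$ is determined by $i+j$, and hence by the last entry of the highest weight. Thus (C) also holds for $n=2$, once the zero summands are omitted.

**The case $n=1$.** Here (C) fails with these embedding factors, since $H_{0,1}^0=\mathbb Cw_1$ while $XM_{0,0}^1=\mathbb C\,Xu_1=0$. So $n\ge2$ is the exact range in which the decomposition holds for all $a,b,r$.
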